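\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\begin{document}

\begin{center}
\textbf{IWASAWA'S FORMULA FOR JACOBIANS OF GRAPHS\\ BY POLYNOMIAL DIVISION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}
In a cyclic voltage $p$-tower of connected graphs, the Sylow $p$-subgroup of the
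$m$th Jacobian has order $p^{\mu p^m+\lambda m+\nu}$ for all large $m$. This
theorem of Gonet and of McGown and Valli\`eres has been proved with modules over
the Iwasawa algebra, and with $p$-adic power series. We give a short,
self-contained proof that uses only determinants and polynomials with integer
coefficients. The invariant $\mu$ comes from a greatest common divisor, and
$\lambda$ from repeated division by $x-1$.

\section{Introduction}

Every finite connected graph $X$ has a Jacobian $\JJ(X)$, a finite abelian group
whose order counts the spanning trees of $X$. It behaves in many ways like the
class group of a number field. Iwasawa \cite{Iw} showed that the exponent of $p$
in the class number of the $m$th layer of a $\ZZ_p$-extension is eventually of
the form $\mu p^m+\lambda m+\nu$. The subject of this paper is the corresponding
statement for graphs, in which we allow loops and multiple edges.

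\begin{Theorem}\label{main}
Let $p$ be a prime, and let
$$
X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots
$$
be a cyclic voltage $p$-tower (Definition \ref{tower}) of connected graphs. Write
$p^{e_m}$ for the order of the Sylow $p$-subgroup $\JJ_p(X_m)$ of $\JJ(X_m)$.
Then there exist integers $\mu\ge0$, $\lambda\ge0$, $m_0\ge0$ and $\nu$ such that
$$
e_m=\mu p^m+\lambda m+\nu\qquad\text{for all } m\ge m_0 .
$$
\end{Theorem}

Two kinds of proof are known, and both begin by passing to the limit of the tower.
Gonet \cite{Go} builds a module over $\ZZ_p[[T]]$ and applies the structure
theorem for such modules. Kataoka's short proof \cite[\S8]{Ka1} also rests on that
theorem. McGown and Valli\`eres \cite{MV}, extending \cite{Va}, factor
$|\JJ(X_m)|$ by means of Artin--Ihara $L$-functions. They then construct a power
series in $\ZZ_p[[T]]$ that interpolates the factors, and estimate its values
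using the ramification of $p$ in cyclotomic fields. For the special towers whose
voltages lie in $\ZZ$, Pengo and Valli\`eres \cite{PV} work instead with the
$p$-adic roots of a polynomial. Recent generalizations such as \cite{GV,Ka2,Mu}
likewise depend on $\ZZ_p[[T]]$ or its analog in several variables.

The proof given here takes no limit. Each layer has a polynomial
$\Theta_m\in\ZZ[x]$, and $p\,|\JJ(X_m)|/|\JJ(X_{m-1})|$ is the product of its
values at the roots of the $p^m$th cyclotomic polynomial $\Phi_m$. Two
observations then finish the argument. First, once the common power of $p$ is
removed from the $\Theta_m$, the multiplicity of their root $1$ modulo $p$ is
eventually constant. This replaces the construction of a power series or a module.
Second, since $\Phi_m(1)=p$, subtracting a multiple of $\Phi_m$ turns a root at
$1$ modulo $p$ into a true root, which can be divided out at the cost of exactly
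one factor of $p$. This replaces the structure theorem, Weierstrass preparation
and valuations on cyclotomic fields. No $p$-adic numbers or $L$-functions occur.

The closest earlier proof is that of \cite{MV}. Our Proposition \ref{step} is the
factorization used there, derived by the standard diagonalization of a block
circulant matrix, and the final summation is also the same. Reading $\mu$ and
$\lambda$ in a finite group ring, and their stability under projection, are ideas
from the theory of Mazur--Tate elements; see \cite[\S4]{Po} and \cite[\S3.1]{PW}.
The statement of Proposition \ref{descent} is a form of the familiar formula for
the valuation of a power series at $\zeta-1$. Our contribution is to prove it by
division in $\ZZ[x]$, and to show that these finite statements give all of
Theorem \ref{main}. No result of the papers above is assumed.

Section \ref{prelim} recalls Jacobians and voltage graphs. Section \ref{towers}
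contains the two propositions and the proof of Theorem \ref{main}, followed by a
corollary on $p$-ranks and an example.

\section{Preliminaries}\label{prelim}

Everything in this section is standard. In Section \ref{jac} we express the order
of the Jacobian through the Laplacian, and in Section \ref{volt} we fix notation
for derived graphs and their towers. All graphs are finite. Each edge, even a
loop, gives two opposite directed edges $\varepsilon$ and $\bar\varepsilon$, and
$\deg(v)$ is the number of directed edges leaving $v$.

\subsection{Divisors, the Laplacian, and the Jacobian}\label{jac}

\begin{Definition}
Let $Y$ be a graph, $\Div(Y)$ the free abelian group on its vertex set $V(Y)$, and
$\Div^0(Y)$ the subgroup of elements with coefficient sum $0$. The Laplacian
$L_Y$ is the symmetric matrix of the endomorphism
$u\mapsto\sum_{\varepsilon:u\to w}(u-w)$ of $\Div(Y)$. The Picard group and the
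Jacobian are
$$
\Pic(Y)=\Div(Y)/\im L_Y,\qquad \JJ(Y)=\Div^0(Y)/\im L_Y .
$$
\end{Definition}

\noindent Since $\Div(Y)/\Div^0(Y)\cong\ZZ$, we have $\Pic(Y)\cong\ZZ\oplus\JJ(Y)$.

\begin{Lemma}\label{charpoly}
If $Y$ is connected, then $\JJ(Y)$ is finite and
$$
\det(sI+L_Y)=|V(Y)|\,|\JJ(Y)|\,s+(\text{higher powers of } s).
$$
\end{Lemma}

\begin{proof}
The columns of $L_Y$ add up to zero, so there is no constant term. The coefficient
of $s$ is $\sum_v\det L_v$, where $L_v$ is $L_Y$ with row and column $v$ deleted.
Forgetting the coordinate $v$ identifies $\Div^0(Y)$ with $\ZZ^{|V(Y)|-1}$, and
column $v$ is not needed to span $\im L_Y$, so $\JJ(Y)\cong\coker L_v$. The form
$y^{T}L_Yy=\sum_{\text{edges }uw}(y_u-y_w)^2$ vanishes only for constant $y$, so
$L_v$ is positive definite. Hence $\det L_v=|\JJ(Y)|$ for every $v$.
\end{proof}

\subsection{Voltage Graphs and $p$-Towers}\label{volt}

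Let $X$ have vertices $v_1,\dots,v_n$. A \textit{voltage assignment} in $\ZZ/q\ZZ$
is a function $\alpha$ from the directed edges of $X$ to $\ZZ/q\ZZ$ with
$\alpha(\bar\varepsilon)=-\alpha(\varepsilon)$. Its \textit{derived graph} has
vertices $v_{i,g}$, for $g\in\ZZ/q\ZZ$, and a directed edge
$v_{i,g}\to v_{j,g+\alpha(\varepsilon)}$ for each $\varepsilon:v_i\to v_j$ and
each $g$. It is a covering of $X$. The translations of the index $g$ act simply
transitively on each fiber, and when the derived graph is connected they make up
its Galois group over $X$.

\begin{Definition}\label{tower}
A cyclic voltage $p$-tower is a sequence of covering maps
$X=X_0\leftarrow X_1\leftarrow\cdots$ in which each composite $X_m\to X$ is the
derived graph of a voltage assignment $\alpha_m$ in $\ZZ/p^m\ZZ$.
\end{Definition}

\noindent From now on we fix such a tower, with every $X_m$ connected. The
conclusion of the next lemma is often taken as the definition of a tower.

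\begin{Lemma}\label{labels}
The $\alpha_m$ can be chosen so that $\alpha_m\equiv\alpha_{m-1}\pmod{p^{m-1}}$
for all $m\ge1$.
\end{Lemma}

\begin{proof}
Suppose $X_{m-1}$ has been labeled, and let $\pi:X_m\to X_{m-1}$ be the covering
map. For $\sigma\in\Gal(X_m/X)$, exactly one $\sigma'\in\Gal(X_{m-1}/X)$ makes
$\sigma'\pi$ and $\pi\sigma$ agree at a given vertex. They then agree everywhere,
by unique lifting of paths. The map $\sigma\mapsto\sigma'$ is a surjective
homomorphism of cyclic $p$-groups, so some generator $\sigma$ maps to translation
by $1$. Choose $w_i\in X_m$ above $v_{i,0}\in X_{m-1}$, and rename $\sigma^gw_i$
as $v_{i,g}$. Then $\pi$ reduces the index $g$ modulo $p^{m-1}$. For
$\varepsilon:v_i\to v_j$, define $\alpha_m(\varepsilon)$ so that the lift of
$\varepsilon$ starting at $v_{i,0}$ ends at $v_{j,\alpha_m(\varepsilon)}$.
Applying powers of $\sigma$ to these lifts shows that $X_m$ is the derived graph
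of $\alpha_m$, and applying $\pi$ gives the congruence.
\end{proof}

\section{Jacobians in Towers of Voltage Graphs}\label{towers}

In Section \ref{stick} we write the growth of the Jacobian from one layer to the
next as the norm of a polynomial. In Section \ref{norms} we find the power of $p$
in such a norm, and in Section \ref{proof} we prove Theorem \ref{main}.

For $m\ge1$ put $d_m=p^m-p^{m-1}$ and
$$
\Phi_m(x)=\frac{x^{p^m}-1}{x^{p^{m-1}}-1}=\sum_{j=0}^{p-1}x^{jp^{m-1}} .
$$
Because $x^{p^k}-1\equiv(x-1)^{p^k}\pmod p$ for all $k\ge0$, we have
\begin{equation}\label{phi}
\Phi_m(1)=p\qquad\text{and}\qquad \Phi_m\equiv(x-1)^{d_m}\pmod p .
\end{equation}
The \textit{norm} of $f\in\ZZ[x]$ is $N_m(f)=\prod_\zeta f(\zeta)$, where $\zeta$
runs over the $d_m$ complex roots of $\Phi_m$. It is an integer, since it equals
$\det f(C)$ for the companion matrix $C$ of $\Phi_m$.

\subsection{Stickelberger Polynomials}\label{stick}

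Choose the $\alpha_m$ as in Lemma \ref{labels}, and represent their values by
nonnegative integers.

\begin{Definition}
Let $M_m(x)$ be the $n\times n$ matrix over $\ZZ[x]$ with $(i,j)$ entry
$$
\deg(v_i)\,\delta_{ij}-\sum_{\varepsilon:v_i\to v_j}x^{\alpha_m(\varepsilon)} .
$$
The Stickelberger polynomial $\Theta_m$ is the remainder of $\det M_m(x)$ on
division by $x^{p^m}-1$.
\end{Definition}

\noindent This is the finite-level form of the reduced Stickelberger element of
\cite{Go}. We have $\Theta_m(1)=\det L_X=0$. For $m\ge r$, Lemma \ref{labels}
gives
\begin{equation}\label{compat}
M_m\equiv M_r\quad\text{and hence}\quad\Theta_m\equiv\Theta_r\pmod{x^{p^r}-1}.
\end{equation}

\begin{Proposition}\label{step}
For all $m\ge1$ we have $p\,|\JJ(X_m)|=|\JJ(X_{m-1})|\,N_m(\Theta_m)$.
\end{Proposition}

\begin{proof}
For each $\zeta$ with $\zeta^{p^m}=1$, consider the functions
$v_{i,g}\mapsto y_i\zeta^g$ with $y\in\CC^n$. The space of complex functions on
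$V(X_m)$ is the direct sum of these $p^m$ subspaces, and $L_{X_m}$ acts on the one
belonging to $\zeta$ by $y\mapsto M_m(\zeta)y$. Thus
$\det(sI+L_{X_m})=\prod_{\zeta^{p^m}=1}\det(sI+M_m(\zeta))$. By (\ref{compat}),
the factors with $\zeta^{p^{m-1}}=1$ form the same product for $X_{m-1}$, so
$$
\det(sI+L_{X_m})=\det(sI+L_{X_{m-1}})\prod_{\Phi_m(\zeta)=0}\det(sI+M_m(\zeta)).
$$
Comparing coefficients of $s$ by Lemma \ref{charpoly} gives
$np^m|\JJ(X_m)|=np^{m-1}|\JJ(X_{m-1})|\,N_m(\Theta_m)$.
\end{proof}

\subsection{The Power of $p$ in a Norm}\label{norms}

For $f\in\ZZ[x]$, let $\ell(f)$ be the multiplicity of $1$ as a root of $f$ modulo
$p$, with $\ell(f)=\infty$ if $p\mid f$. We write $\ord_p$ for the exponent of $p$
in an integer.

\begin{Proposition}\label{descent}
If $f\in\ZZ[x]$ and $\ell(f)<d_m$, then $\ord_pN_m(f)=\ell(f)$.
\end{Proposition}

\begin{proof}
We use induction on $\ell(f)$. By (\ref{phi}), all eigenvalues of $C$ modulo $p$
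equal $1$, so $N_m(f)\equiv f(1)^{d_m}\pmod p$. This settles the case $\ell(f)=0$.

If $\ell(f)>0$, then $f(1)=cp=c\,\Phi_m(1)$ for an integer $c$. Therefore
$$
f-c\,\Phi_m=(x-1)h\qquad\text{for some } h\in\ZZ[x].
$$
Reducing this equation modulo $p$ shows that $\ell(h)=\ell(f)-1$, because
$\ell(\Phi_m)=d_m>\ell(f)$. Evaluating it at the roots of $\Phi_m$ shows that
$$
N_m(f)=N_m(x-1)\,N_m(h)=\pm\Phi_m(1)\,N_m(h)=\pm p\,N_m(h),
$$
which completes the induction.
\end{proof}

\subsection{The Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{step}, $\Theta_1\ne0$. So there is a largest power $p^\mu$ that
divides all the polynomials $\Theta_m$. Write $\Theta_m=p^\mu f_m$, choose $r$ with
$p\nmid f_r$, and set $\lambda=\ell(f_r)-1$. Since $f_r(1)=0$ and $\deg f_r<p^r$,
we have
$$
1\le\lambda+1<p^r .
$$

Let $m>r$. By (\ref{compat}) the monic polynomial $x^{p^r}-1$ divides
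$p^\mu(f_m-f_r)$, so it divides $f_m-f_r$ in $\ZZ[x]$. Modulo $p$, this says that
$(x-1)^{p^r}$ divides $f_m-f_r$. Hence $\ell(f_m)=\lambda+1<p^r\le d_m$. As
$N_m(\Theta_m)=p^{\mu d_m}N_m(f_m)$, Propositions \ref{step} and \ref{descent} give
$$
1+e_m-e_{m-1}=\mu(p^m-p^{m-1})+\lambda+1 .
$$
Thus $e_m-\mu p^m-\lambda m$ has the same value $\nu$ for all $m\ge r$, and the
theorem holds with $m_0=r$.
\end{proof}

\noindent The same polynomials also recover, in explicit form, the criterion of
\cite{Go} for the $p$-ranks to be bounded.

\begin{Corollary}\label{ranks}
Let $\mu$, $\lambda$ and $r$ be as in the proof above. If $\mu=0$, then
$\JJ_p(X_m)$ has rank $\lambda$ for all $m\ge r$. If $\mu>0$, then its rank is at
least $p^m-1$ for all $m$.
\end{Corollary}

\begin{proof}
Identify $v_{i,g}$ with $x^g$ times the $i$th basis vector. Then
$\Pic(X_m)/p\Pic(X_m)$ is the quotient of $\bigl(\FF_p[x]/(x-1)^{p^m}\bigr)^n$ by
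the submodule generated by the rows of $M_m(x)$. Put $M_m(x)$ in Smith normal form
over $\FF_p[x]$, and let $a_i\le\infty$ be the multiplicity of $1$ as a root of the
$i$th diagonal entry. The quotient has dimension $\sum_i\min(a_i,p^m)$, which is
one more than the rank of $\JJ_p(X_m)$. Also $\sum_ia_i=\ell(\det M_m)$, and
$\det M_m\equiv\Theta_m$ modulo $p$ and $(x-1)^{p^m}$. So
$\sum_ia_i=\lambda+1<p^m$ if $\mu=0$ and $m\ge r$, while $\sum_ia_i\ge p^m$ if
$\mu>0$.
\end{proof}

\begin{Example}
Let $p$ be odd, and let $X$ be one vertex with $(p-1)/2$ loops. Suppose $\alpha_1$
takes each nonzero value modulo $p$ once on the $p-1$ directed loops, so that $X_1$
is the complete graph $K_p$. Lift these voltages to the higher layers in any
compatible way. Every $X_m$ is connected, since each voltage generates
$\ZZ/p^m\ZZ$. Here
$$
\Theta_1=p-\Phi_1\equiv-(x-1)^{p-1}\pmod p ,
$$
so $\mu=0$, $\lambda=p-2$, and we may take $r=1$. Proposition \ref{step} gives
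$|\JJ(X_1)|=p^{p-2}$. Hence, whichever lifts are chosen, $\JJ_p(X_m)$ has order
$p^{(p-2)m}$ and rank $p-2$ for every $m\ge1$.
\end{Example}

\end{document}
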